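\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Arr}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\intf}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Local systems and real line arrangements]
{First cohomology of rank one local systems on the complement of a real line arrangement}
\author{Claude}
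\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a rank one local system on the complement of a complexified real line arrangement
whose lines do not all pass through one point.
We prove that, if the monodromy around every line is non-trivial,
then the first cohomology has dimension at most one.
The bound is sharp, and it fails for complex arrangements.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The first cohomology of rank one local systems is a basic invariant of the complement of a line arrangement.
It governs the Alexander invariants of the fundamental group
and the irregularities of the abelian coverings of the plane branching along the arrangement.
The general theory of its jump loci is due to Arapura~\cite{Arapura} and Libgober~\cite{Libgober}.
It describes the positive-dimensional components by pencils of curves,
but it does not tell how large the cohomology can be at an individual local system.
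In this paper, we determine the optimal upper bound for \emph{real} arrangements.

Let $\Arr=\{\ell_1,\dots,\ell_n\}$ be an arrangement of lines in the complex projective plane $\PP^2$.
We say that $\Arr$ is \emph{real} if every $\ell_i$ is defined by a linear form with real coefficients,
and that $\Arr$ is \emph{concurrent} if its lines have a common point.
A point lying on at least two lines of $\Arr$ is called a \emph{vertex},
and $m_p$ denotes the number of lines through a vertex $p$.
We put
\[
U:=\PP^2\setminus(\ell_1\cup\dots\cup\ell_n).
\]
A complex local system $\LL$ of rank one on $U$ is determined by its monodromies
$t_1,\dots,t_n\in\CC^{\times}$ around the lines, which are subject only to $t_1\cdots t_n=1$.
The \emph{support} of $\LL$ is the subarrangement $\Arr_{\LL}:=\{\ell_i\mid t_i\ne 1\}$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Arr$ be a real arrangement that is not concurrent,
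and let $\LL$ be a complex local system of rank one on $U$ such that $t_i\ne1$ for all $i$.
Then
\[
\dim H^1(U;\LL)\le 1.
\]
\end{theorem}

No assumption is made on the multiplicities of the vertices, and $\LL$ need not be unitary.
The examples in Section~\ref{sec:examples} show that the bound is attained
and that none of the three hypotheses can be dropped.

Local systems with smaller support are controlled as follows.
We call a line $\ell\in\Arr\setminus\Arr_{\LL}$ \emph{resonant} if
$\prod_{\ell_i\ni p}t_i=1$ for every vertex $p\in\ell$.

\begin{corollary}\label{cor:support}
Suppose that $\Arr_{\LL}$ is real and not concurrent.
Then $\dim H^1(U;\LL)$ is at most one plus the number of resonant lines in $\Arr\setminus\Arr_{\LL}$.
\end{corollary}

\begin{corollary}\label{cor:hyperplane}
Let $M$ be the complement of the complexification of a central real hyperplane arrangement of rank at least $3$.
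If a rank one local system $\LL$ on $M$ has non-trivial monodromy around every hyperplane,
then $\dim H^1(M;\LL)\le1$.
\end{corollary}

A character of the Galois group of a finite abelian covering of $U$ defines a rank one local system,
and hence has a support.

\begin{corollary}\label{cor:covers}
Let $\Arr$ be a real arrangement,
and let $Y$ be a smooth projective model of a connected finite abelian covering of $U$
on which the Galois group acts.
A character whose support is not concurrent occurs in $H^1(Y;\CC)$ with multiplicity at most one.
For the covering with Galois group $H_1(U;\ZZ/2\ZZ)$, the irregularity of $Y$ is
\[
q(Y)=\sum_{p}\bigl(2^{m_p-3}(m_p-4)+1\bigr),
\]
where $p$ runs through the vertices of $\Arr$.
\end{corollary}

We deduce Theorem~\ref{thm:main} from a statement about pencils, for which we need a definition.

\begin{definition}\label{def:adapted}
Let $f\colon\PP^2\dashrightarrow\PP^1$ be a pencil of plane curves whose general member is irreducible.
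A member of $f$ is \emph{special} if each of its irreducible components that is not a line of $\Arr$
has multiplicity at least $2$.
We say that $f$ is \emph{adapted} to $\Arr$ if the following hold.
\begin{enumerate}[(a)]
\item Every line of $\Arr$ is a component of a special member.
\item Every base point $p$ of $f$ is a vertex with $m_p\ge4$,
and $f$ becomes a morphism after blowing up each base point once.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:pencil}
A pencil adapted to a non-concurrent real arrangement has at most three special members.
\end{theorem}

The published bounds for $\dim H^1(U;\LL)$ known to us either grow with the arrangement
or require an additional hypothesis.
Cohen, Dimca and Orlik~\cite{CDO} gave non-resonance conditions for vanishing.
The work closest to ours is that of Yoshinaga~\cite{Yoshinaga},
who proved the bound of Theorem~\ref{thm:main} under conditions on the real figure,
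such as the existence of a sharp pair of lines.
Xie and Yu~\cite{XieYu} obtained a further upper bound from the real figure.
Theorem~\ref{thm:main} shows that no condition on the figure is needed.
For complex arrangements, restrictions on the monodromy eigenvalues of the Milnor fiber
have recently been derived from Hirzebruch's inequality in~\cite{XieYuZheng}.

Pencils with several completely reducible members were studied
in~\cite{LibgoberYuzvinsky, FalkYuzvinsky, PereiraYuzvinsky}.
Theorem~\ref{thm:pencil} contains the non-existence of real $4$-nets, for which see~\cite{TorielliYoshinaga}.
The new difficulty is that a special member may contain multiple components of arbitrary degree.

The proof uses the real structure in several ways.
In the cyclic covering defined by $\LL$,
it forces a certain class in the second cohomology to have self-intersection number zero,
and this produces a pencil.
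The passage from twisted $1$-forms to pencils through the Castelnuovo--de Franchis theorem
is a known method; see~\cite{Beauville, Arapura}.
We then compare the Euler characteristic of the fibered surface with that of its real part.
This combines the counting argument of~\cite{LibgoberYuzvinsky}
with a comparison in the tradition of Petrovsky~\cite{Petrovsky}.
As in~\cite{PereiraYuzvinsky}, the inflection curve of the pencil bounds a degree.
Finally, the multiple components leave an error term.
We remove it by writing the square of a rational function on a line as a sum of squares,
and by applying Melchior's inequality twice.

\begin{remark}
Theorem~\ref{thm:main} does not decide whether $\dim H^1(U;\LL)$ is $0$ or $1$.
In particular, we make no claim that this dimension is combinatorially determined.
\end{remark}

The plan of the paper is as follows.
Section~\ref{sec:terminology} collects notation and preliminary facts.
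In Section~\ref{sec:construction}, we construct an adapted pencil
from a local system of finite order with $\dim H^1(U;\LL)\ge2$.
Theorem~\ref{thm:pencil} is proved in Section~\ref{sec:pencil},
and Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec:main}.
Section~\ref{sec:examples} contains examples.

\section{Terminology}\label{sec:terminology}

Cohomology has complex coefficients unless a local system is indicated.
If a finite abelian group $G$ acts on a complex vector space $V$ and $\eta$ is a character of $G$,
then $V_\eta$ denotes the $\eta$-eigenspace.

\subsection{Two known results}
The first is Melchior's inequality~\cite{Melchior}.
If $\Arr$ is real and not concurrent, then the number $\nu$ of vertices with $m_p=2$ satisfies
\begin{equation}\label{eq:Melchior}
\nu\ \ge\ 3+\sum_{m_p\ge3}(m_p-3).
\end{equation}

The second is the structure theorem for jump loci; see~\cite{BudurWang}, and also~\cite{Arapura}.

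\begin{theorem}\label{thm:jump}
Let $U$ be a smooth complex quasi-projective variety, and let $j\ge0$.
The set of rank one local systems $\LL$ with $\dim H^1(U;\LL)\ge j$
is a finite union of translates of subtori of $\operatorname{Hom}(\pi_1(U),\CC^\times)$ by torsion points.
\end{theorem}

\subsection{Cyclic coverings of the line}
Let $G$ be a finite cyclic group, and $\eta$ a faithful character of $G$.
Let $C\to\PP^1$ be a $G$-covering with $b$ branch points,
where $C$ is a smooth projective curve that need not be connected.
Then
\begin{equation}\label{eq:curve}
\dim H^1(C)_\eta=\max(b-2,\,0).
\end{equation}
Indeed, for $b>0$ this eigenspace is the first cohomology of $\PP^1$ minus the branch points,
with coefficients in a rank one local system that has non-trivial monodromy at each of them.
For $b=0$, every component of $C$ is rational.

\subsection{The Euler characteristic of the imaginary part}
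Let $X$ be a smooth projective surface defined over $\RR$.
We write $e$ for the Euler characteristic with compact supports.
For a constructible subset $Z\subset X(\CC)$ invariant under complex conjugation, we put
\[
\psi(Z):=e(Z)-e(Z\cap X(\RR)).
\]
The function $\psi$ is additive.
On a finite set, it counts the non-real points.

\begin{lemma}\label{lem:psi}
Let $\Gamma\subset X$ be a reduced curve invariant under complex conjugation.
Then $\psi(\Gamma)\ge 2\chi(\OO_\Gamma)$.
\end{lemma}

\begin{proof}
For $x\in\Gamma$, let $\delta_x$ be the delta invariant and $r_x$ the number of branches.
If $x$ is real, let $r'_x$ be the number of branches preserved by the conjugation.
The normalization of $\Gamma$ has Euler characteristic $2\chi(\OO_\Gamma)+2\sum\delta_x$,
and its real part is a disjoint union of circles.
Hence
\[
e(\Gamma)=2\chi(\OO_\Gamma)+\sum_x(2\delta_x-r_x+1),
\qquad
e(\Gamma\cap X(\RR))=\sum_{x\ \mathrm{real}}(1-r'_x).
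\]
Thus $\psi(\Gamma)-2\chi(\OO_\Gamma)$ is the sum of $2\delta_x-r_x+1$ over the non-real points
and of $2\delta_x-r_x+r'_x$ over the real points.
We have $2\delta_x\ge r_x(r_x-1)$, and $r'_x=1$ at a real point with $r_x=1$.
So every term is non-negative.
\end{proof}

\section{Construction of a pencil}\label{sec:construction}

In this section, $\Arr$ is a real arrangement,
and $\LL$ is a local system of finite order $d\ge 2$ with $t_i\ne1$ for all $i$.

\subsection{The cyclic covering}
Let $\lambda_i$ be a real linear form defining $\ell_i$,
and write $t_i=\exp(2\pi\sqrt{-1}\,k_i/d)$ with $0<k_i<d$.
The sum $N:=\sum k_i$ is divisible by $d$.
We consider the field
\[
L:=\CC(\PP^2)(w),\qquad w^d=\lambda_1^{-N}\prod_{i=1}^n\lambda_i^{k_i}.
\]
It is a cyclic extension of $\CC(\PP^2)$ of degree $d$, whose Galois group we denote by $G$.
It defines an \'etale covering $U'\to U$, and is ramified along every line of $\Arr$.

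Let $X_0$ be the blowing-up of $\PP^2$ at all vertices, and let $Z$ be the normalization of $X_0$ in $L$.
The branch divisor of $Z\to X_0$ has normal crossings, so $Z$ has only cyclic quotient singularities.
Let $Y\to Z$ be the minimal resolution, and $\pi\colon Y\to X_0$ the composite.
The group $G$ acts on $Y$.
Since the equation of $L$ is real, the conjugation of $\PP^2$ together with $w\mapsto\bar w$
defines an anti-holomorphic involution $\sigma$ of $Y$, and
\[
\sigma\circ\zeta=\zeta^{-1}\circ\sigma\quad\text{for all }\zeta\in G.
\]
We have $H^1(U;\LL)\cong H^1(U')_\eta$ for a faithful character $\eta$ of $G$, which we fix.

The next lemma is well known. We include a proof for completeness.

\begin{lemma}\label{lem:pure}
We have $H^1(U;\LL)\cong H^1(Y)_\eta$.
\end{lemma}

\begin{proof}
Let $\Gamma_j$ be the irreducible components of $Y\setminus U'$.
There is a $G$-equivariant exact sequence
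\[
0\to H^1(Y)\to H^1(U')\to\bigoplus_j\CC\,\Gamma_j\to H^2(Y).
\]
Let $\sum a_j\Gamma_j$ be the image of an element of $H^1(U')_\eta$.
If $\Gamma_j$ dominates a line of $\Arr$, then it is fixed by a non-trivial element of $G$.
Since $\eta$ is faithful, we get $a_j=0$.
The remaining curves are contracted by $Y\to\PP^2$, so their intersection matrix is negative definite.
As $\sum a_j\Gamma_j$ is homologous to zero, all $a_j$ vanish.
\end{proof}

We put
\[
V:=H^0(Y,\Omega_Y^1)_\eta,\qquad V':=H^0(Y,\Omega^1_Y)_{\eta^{-1}}.
\]
By the Hodge decomposition, $H^1(Y)_\eta=V\oplus\overline{V'}$.

\subsection{An intersection number}

\begin{lemma}\label{lem:wedge}
We have $\alpha\wedge\beta=0$ for all $\alpha,\beta\in V+V'$.
\end{lemma}

\begin{proof}
Since $Z$ has quotient singularities and $Z/G=X_0$,
every class in $H^2(Y)^G$ is the sum of a class in $\pi^*H^2(X_0)$
and a linear combination of exceptional curves of $Y\to Z$.
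These curves are rational.
In particular, $H^2(Y)^G$ is of type $(1,1)$.
If $\alpha\in V$ and $\beta\in V'$, then $\alpha\wedge\beta$ is a $G$-invariant holomorphic $2$-form,
and hence is zero.

It remains to treat $\alpha,\beta\in V$, the case of $V'$ being the same.
The map $\alpha\mapsto\overline{\sigma^*\alpha}$ is an anti-linear involution of $V$.
So $V$ has a basis of forms with $\sigma^*\alpha=\bar\alpha$,
and we may assume that both $\alpha$ and $\beta$ have this property.
Consider the class
\[
\gamma:=[\alpha\wedge\bar\beta-\beta\wedge\bar\alpha]\ \in\ H^2(Y)^G.
\]
We have
\[
\sigma^*\gamma=[\bar\alpha\wedge\beta-\bar\beta\wedge\alpha]=\gamma.
\]
On the other hand, all vertices of $\Arr$ are real.
Hence $H^2(X_0)$ is spanned by classes of curves defined over $\RR$,
and $\sigma^*$ acts on $\pi^*H^2(X_0)$ as $-1$.
Since $\sigma$ preserves the orientation of $Y$, it preserves the intersection form.
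Therefore $\gamma$ is orthogonal to $\pi^*H^2(X_0)$.
It is also orthogonal to every rational curve, because $\alpha$ and $\beta$ restrict to zero on such a curve.
Thus $\gamma$ is orthogonal to $H^2(Y)^G$, and
\[
0=\intf{\gamma,\gamma}=-2\int_Y(\alpha\wedge\beta)\wedge\overline{(\alpha\wedge\beta)}.
\]
This implies $\alpha\wedge\beta=0$.
\end{proof}

\subsection{The pencil and its base points}

\begin{proposition}\label{prop:pencil}
If $\dim H^1(U;\LL)\ge2$, then there is a pencil adapted to $\Arr$ with at least four special members.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pure}, we have $\dim V+\dim V'\ge2$.
We first find a morphism $\varphi\colon Y\to C$ onto a smooth curve, with connected fibers, such that
\[
V+V'\subset\varphi^*H^0(C,\Omega_C^1).
\]
If $\dim(V+V')\ge2$, it exists by Lemma~\ref{lem:wedge}
and the Castelnuovo--de Franchis theorem~\cite[\S IV.5]{BHPV}.
Otherwise $V=V'$ has dimension one and $d=2$.
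Since $Y/G$ is rational, we then have $q(Y)=1$,
and we take the Stein factorization of the Albanese map.

The fibers of $\varphi$ are the integral curves of any non-zero form in $V$ or $V'$.
Hence $G$ acts on $C$, and $\dim H^1(C)_\eta\ge2$.
The action is faithful because $\eta$ is faithful.
The curve $C/G$ is dominated by a rational surface, so $C/G\cong\PP^1$.
We obtain a pencil
\[
f\colon\PP^2\dashrightarrow\PP^1.
\]
Its general member is the image of a general fiber of $\varphi$, and hence is irreducible.

Write $\CC(C)=\CC(\PP^1)(z)$ with $z^d=h\in\CC(\PP^1)$.
No non-trivial element of $G$ fixes $z$. Therefore
\[
L=\CC(\PP^2)(z),\qquad z^d=h\circ f.
\]
Let $\Sigma_0$ be the set of points $c\in\PP^1$ with $d\nmid\ord_c h$.
By~\eqref{eq:curve}, we have $|\Sigma_0|\ge4$.

The extension $L$ is ramified along an irreducible plane curve $\Gamma$
if and only if $d\nmid\ord_\Gamma(h\circ f)$.
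This order is $\mu\cdot\ord_ch$ if $\Gamma$ is a component of multiplicity $\mu$ of the member over $c$,
and is zero if $\Gamma$ lies in no member.
But the ramified plane curves are exactly the lines of $\Arr$.
So every line of $\Arr$ lies in a member over $\Sigma_0$,
and every other component of such a member has $\mu\ge2$.
Thus the members over $\Sigma_0$ are special, and condition~(a) holds.

To verify~(b), let $p$ be a base point of $f$, possibly infinitely near,
such that no further base point is infinitely near to $p$.
Let $E$ be the exceptional curve of the blowing-up at $p$.
Then $f$ is a morphism near $E$ and is non-constant on $E$.
Let $E'\to E$ be the $G$-covering obtained by normalizing the curve $z^d=(h\circ f)|_E$.
There is a $G$-equivariant finite surjection $E'\to C$, so $\dim H^1(E')_\eta\ge2$.
By~\eqref{eq:curve}, the covering $E'\to E$ has at least four branch points.

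Each of these points lies on a curve, other than $E$, along which $L$ is ramified.
Since $L$ is \'etale over $U$, such a curve belongs to the total transform of $\ell_1\cup\dots\cup\ell_n$.
Hence this total transform has at least four branches at $p$.
At an infinitely near point it has at most two, because it has normal crossings there.
Therefore $p$ is a point of $\PP^2$ and $m_p\ge4$.
In particular, there are no infinitely near base points, and~(b) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:pencil}}\label{sec:pencil}

Let $\Arr$ be real and not concurrent, and let $f$ be a pencil adapted to $\Arr$.
Let $\Sigma\subset\PP^1$ be the finite set of values whose members are special.
We assume that
\[
k:=|\Sigma|\ge4,
\]
and derive a contradiction.

\subsection{Notation}\label{subsec:notation}
Let $S$ be the set of base points, and put $s:=|S|$.
Let $X$ be the blowing-up of $\PP^2$ at $S$.
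We write $E_p$ for the exceptional curve over $p\in S$,
$H$ for the pull-back of the class of a line,
and $K=-3H+\sum E_p$ for the canonical class.
Plane curves are identified with their strict transforms.

The morphism $f\colon X\to\PP^1$ has connected fibers, and no $E_p$ lies in a fiber.
Let $F_c$ be the fiber over $c$, let $T$ be its class, and let $g$ be the genus of a general fiber.
Then $K\cdot T=2g-2$.
For a component $\Gamma$ of a fiber, $\mu_\Gamma$ denotes its multiplicity.

The points of $S$ are real, so $X$ is defined over $\RR$.
The space $H^0(X,\OO(T))$ has dimension two.
It consists of the forms of a given degree with prescribed multiplicities at the points of $S$,
and hence has a basis with real coefficients.
We may therefore assume that $f$ is defined over $\RR$.
Then $\Sigma$ is invariant under conjugation.

We write the reduced union of the fibers over $\Sigma$ as $D+B$, where $D:=\ell_1+\dots+\ell_n$.
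Every component of $B$ has multiplicity at least $2$ in its fiber.
We put
\[
\Theta:=(k-2)T-B,\qquad \theta:=\Theta\cdot H,\qquad \theta_p:=\Theta\cdot E_p.
\]
The class $2\Theta$ is represented by
\[
(k-4)T+\sum_{\ell\in\Arr}\mu_\ell\,\ell+\sum_{\Gamma\subset B}(\mu_\Gamma-2)\,\Gamma.
\]
Intersecting with $E_p$, we obtain
\begin{equation}\label{eq:thetap}
2\theta_p\ \ge\ \sum_{\ell\in\Arr,\ \ell\ni p}\mu_\ell\ \ge\ m_p\ \ge\ 4
\qquad(p\in S).
\end{equation}

The differential $df$ is a section of $\Omega_X^1(2T)$,
and it vanishes to order $\mu_\Gamma-1$ along each component $\Gamma$ of $D+B$.
Removing these zeros gives a non-zero section
\[
\omega\in H^0\bigl(X,\ \Omega_X^1(D-\Theta)\bigr),
\]
because $2T-(kT-D-B)=D-\Theta$.
Near a general point of a component $\Gamma$ of $D+B$,
the form $\omega$ is a unit times the differential of a local equation of $\Gamma$.
Hence $\omega$ annihilates the tangent vectors of $\Gamma$ at all smooth points of $\Gamma$.

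\subsection{A bound for the degree}
The following lemma is the classical bound on the number of invariant lines of a vector field;
see~\cite{AGL, Pereira}.

\begin{lemma}\label{lem:degree}
We have $3\theta\le2n-6$.
\end{lemma}

\begin{proof}
The form $\omega$ gives a non-zero section of $\Omega^1_{\PP^2}(n-\theta)\cong T_{\PP^2}(n-\theta-3)$.
It lifts to a homogeneous polynomial vector field $v$ on $\CC^3$ of degree $r:=n-\theta-2$.
Let $v'$ be the derivative of $v$ along itself, and consider the form
\[
J(x):=\det\bigl(x,\ v(x),\ v'(x)\bigr)
\]
of degree $3r$.
The field $v$ is tangent to the plane over each $\ell_i$.
So $J$ vanishes on all $n$ lines.

If $J=0$, then a general trajectory of $v$ lies in a plane through the origin.
In that case $f$ is a pencil of lines, and $\Arr$ is concurrent by condition~(a).
Hence $J\ne0$, and $n\le3r$.
\end{proof}

\subsection{Lines of multiplicity one}

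\begin{lemma}\label{lem:radial}
Let $p\in S$, and let $(u,y)$ be affine coordinates of $\PP^2$ centered at $p$.
In the chart $(u,z)$ of $X$ with $y=uz$, we have $\partial f/\partial u=0$ along $E_p=\{u=0\}$.
\end{lemma}

\begin{proof}
The tangent directions of the strict transforms of the lines through $p$
form a line subbundle of $T_X|_{E_p}$.
It is isomorphic to the normal bundle of $E_p$, so it has degree $-1$.
In the given chart it is spanned by $\partial/\partial u$.

Evaluating $\omega$ on this subbundle, we get a section of a line bundle on $E_p$ of degree
\[
1+(D-\Theta)\cdot E_p=1+m_p-\theta_p.
\]
By~\eqref{eq:thetap}, this degree is less than $m_p$.
But the section vanishes at the $m_p$ distinct points of $D\cap E_p$.
Hence it is zero.
Since $\omega$ and $df$ are proportional, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:squares}
If $\ell\in\Arr$ has $\mu_\ell=1$, then every vertex on $\ell$ belongs to $S$.
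\end{lemma}

\begin{proof}
The value of $f$ on $\ell$ is real, and we may assume that it is $0$.
Write $f=P/Q$ with real forms $P$ and $Q$ of the same degree $t$.
Choose real affine coordinates $(x,y)$ such that $\ell=\{y=0\}$
and the point at infinity of $\ell$ is not a vertex.
Since $\mu_\ell=1$, the rational function
\[
R(x):=\frac{(P/y)(x,0)}{Q(x,0)}
\]
is not identically zero.
It has real coefficients.
The zeros of $Q$ on $\ell$ are exactly the base points $p=(x_p,0)$ on $\ell$.
In particular, the denominator has degree $t$, while the numerator has degree at most $t-1$.
So $R(\infty)=0$.

Fix a base point $p\in\ell$, and put $u=x-x_p$ and $y=uz$.
Near the point $u=z=0$ of $X$, we have $f=z\,\phi(u,z)$ with $\phi$ holomorphic.
Thus $R=\phi(u,0)/u$.
Lemma~\ref{lem:radial} gives $(\partial\phi/\partial u)(0,0)=0$.
With $a_p:=\phi(0,0)\in\RR$, we obtain
\[
R=\frac{a_p}{u}+O(u),\qquad R^2=\frac{a_p^2}{u^2}+O(1).
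\]
Since $R^2$ has no other poles and vanishes at infinity, it follows that
\[
R(x)^2=\sum_{p\in S\cap\ell}\frac{a_p^2}{(x-x_p)^2}.
\]
Not all $a_p$ are zero, and all $x_p$ are real.
Therefore $R$ does not vanish at any finite real point of $\ell\setminus S$.

Suppose that another line $\ell'\in\Arr$ meets $\ell$ at a point outside $S$.
Then $\ell'$ lies in the same member of $f$ as $\ell$, so $P/y$ vanishes on $\ell'$.
Hence $R$ vanishes at the real point $\ell\cap\ell'$, which is impossible.
\end{proof}

\subsection{Comparison of Euler characteristics}

\begin{lemma}\label{lem:Euler}
We have
\[
\sum_{p\in S}(2-\theta_p)-\frac{D^2}{4}\ \ge\ 2n-2-3\theta.
\]
\end{lemma}

\begin{proof}
Since $e(X)=3+s$ and $e(X(\RR))=1-s$, we have $\psi(X)=2+2s$.
We estimate $\psi$ on $D\cup B$ and on its complement $X^\circ$.

Each line of $\Arr$ has $\psi=2$, and these lines meet each other only at real points.
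Hence $\psi(D)=2n$.
Lemma~\ref{lem:psi} and the adjunction formula give $\psi(B)\ge-K\cdot B-B^2$.
Moreover $\psi(D\cap B)\le D\cdot B$.
Therefore
\begin{equation}\label{eq:special}
\psi(D\cup B)\ \ge\ 2n-K\cdot B-B\cdot(B+D).
\end{equation}

A smooth fiber has Euler characteristic $2-2g$, and its real part is a disjoint union of circles.
Computing both Euler characteristics of $X^\circ$ fiber by fiber, we obtain
\begin{equation}\label{eq:fibers}
\psi(X^\circ)=(k-2)(2g-2)+\sum_{c\notin\Sigma}\bigl(e(F_c)-e(F_c\cap X(\RR))+2g-2\bigr).
\end{equation}
Only the singular fibers contribute to the sum.

Let $\Gamma_c$ be the reduced curve underlying $F_c$.
It is connected, and $H^1(\OO_{F_c})\to H^1(\OO_{\Gamma_c})$ is surjective.
Since $h^1(\OO_{F_c})=g$ for every fiber~\cite[\S III.11]{BHPV}, we have $\chi(\OO_{\Gamma_c})\ge1-g$.
We apply Lemma~\ref{lem:psi} to $\Gamma_c$ when $c$ is real,
and to $\Gamma_c\cup\Gamma_{\bar c}$ when it is not.
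This shows that the sum in~\eqref{eq:fibers} is non-negative.
Thus $\psi(X^\circ)\ge(k-2)K\cdot T$.

Adding this to~\eqref{eq:special}, we get
\[
2+2s\ \ge\ 2n+K\cdot\Theta-B\cdot(B+D).
\]
The divisor $2B+D$ is supported on fibers,
so $(2B+D)^2\le0$ by Zariski's lemma~\cite[\S III.8]{BHPV}.
Equivalently, $B\cdot(B+D)\le-D^2/4$.
Substituting this and $K\cdot\Theta=-3\theta+\sum\theta_p$, we obtain the assertion.
\end{proof}

\subsection{Completion of the proof}
Let $\nu$ be the number of double points of $\Arr$.
None of them belongs to $S$.
Counting pairs of lines gives $n(n-1)=\sum_p m_p(m_p-1)$, the sum being over all vertices.
Together with~\eqref{eq:Melchior}, this yields
\begin{align*}
D^2=n^2-\sum_{p\in S}m_p^2
&\ \ge\ n+2\nu-\sum_{p\in S}m_p\\
&\ \ge\ n+6+\sum_{p\in S}(m_p-6).
\end{align*}
We put
\[
w_p:=\frac72-\theta_p-\frac{m_p}{4}\qquad(p\in S).
\]
By Lemmas~\ref{lem:degree} and~\ref{lem:Euler}, we have
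\begin{equation}\label{eq:lower}
\sum_{p\in S}w_p\ \ge\ 4+\frac{n+6}{4}.
\end{equation}

We now bound the same sum from above.
We put
\[
\Arr_1:=\{\ell\in\Arr\mid\mu_\ell=1\},\qquad S_0:=\{p\in S\mid\theta_p=2\}.
\]
If $p\in S_0$, then~\eqref{eq:thetap} shows that exactly four lines of $\Arr$ pass through $p$,
and that all of them belong to $\Arr_1$.
In this case $w_p=1/2$.
If $p\in S\setminus S_0$, then $\theta_p\ge3$ and $m_p\ge4$, so $w_p\le-1/2$.
Hence
\[
\sum_{p\in S}w_p\ \le\ \frac12\bigl(|S_0|-|S\setminus S_0|\bigr).
\]

If $|S_0|\le1$, the right-hand side is at most $1/2$.
If $|S_0|\ge2$, then $\Arr_1$ is not concurrent.
By~\eqref{eq:Melchior} applied to $\Arr_1$,
at least $3+|S_0|$ points lie on exactly two lines of $\Arr_1$.
These points belong to $S$ by Lemma~\ref{lem:squares}, and they do not belong to $S_0$.
So the right-hand side is negative.
Both cases contradict~\eqref{eq:lower}, and Theorem~\ref{thm:pencil} follows.
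\qed

\section{Proof of Theorem~\ref{thm:main} and its corollaries}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that $\dim H^1(U;\LL)\ge2$.
By Theorem~\ref{thm:jump}, the point $\LL$ lies on a torsion translate of a subtorus
along which this inequality holds.
Torsion points are Zariski dense in the translate,
and the condition that all $t_i\ne1$ is Zariski open.
We may therefore assume that $\LL$ has finite order.
Then Proposition~\ref{prop:pencil} provides an adapted pencil with at least four special members,
contrary to Theorem~\ref{thm:pencil}.
\qed

\subsection{Proof of Corollary~\ref{cor:support}}
The local system $\LL$ extends to the complement $U_{\LL}$ of $\Arr_{\LL}$.
For $\ell\in\Arr\setminus\Arr_{\LL}$, let $\ell^\circ$ be $\ell$ minus the vertices of $\Arr$.
Removing finitely many points from $U_{\LL}$ does not change the first cohomology.
Hence the Gysin sequence gives an exact sequence
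\[
0\to H^1(U_{\LL};\LL)\to H^1(U;\LL)\to\bigoplus_{\ell\in\Arr\setminus\Arr_{\LL}}H^0(\ell^\circ;\LL).
\]
The first term has dimension at most one by Theorem~\ref{thm:main}.
The summand indexed by $\ell$ has dimension one if $\ell$ is resonant, and is zero otherwise.
\qed

\subsection{Proof of Corollary~\ref{cor:hyperplane}}
We have $M\cong\CC^\times\times\PP(M)$, where $\PP(M)$ is the projectivized complement.
If the product of all the monodromies is not $1$, then $H^1(M;\LL)=0$ by the K\"unneth formula.
Otherwise $\LL$ descends to a non-trivial local system on $\PP(M)$ with the same first cohomology.
By Zariski's hyperplane section theorem,
a general plane section of $\PP(M)$ has the same fundamental group as $\PP(M)$.
We can take the plane to be real.
The resulting line arrangement is not concurrent, because the rank is at least $3$.
Now Theorem~\ref{thm:main} applies.
\qed

\subsection{Proof of Corollary~\ref{cor:covers}}
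Let $\eta$ be a non-trivial character of the Galois group, and $\LL$ the associated local system.
The space $H^1(Y)_\eta$ is unchanged when we replace $Y$ by a resolution of $Y/\ker\eta$.
Lemma~\ref{lem:pure}, applied to $\Arr_{\LL}$, shows that it has the same dimension as $H^1(U_{\LL};\LL)$.
The first assertion follows from Theorem~\ref{thm:main}.

The non-trivial characters of $H_1(U;\ZZ/2\ZZ)$ correspond, through their supports,
to the non-empty subsets $I\subset\Arr$ of even size.
For such a character, $H^1(Y)_\eta$ is the complexification of a rational Hodge structure of weight one,
and so has even dimension.
Hence it vanishes when $I$ is not concurrent.
When $I$ is concurrent, $U_{\LL}$ is homotopy equivalent to $\PP^1$ minus $|I|$ points,
and the dimension is $|I|-2$.
The trivial character contributes nothing.
Summing over the non-empty even subsets of the lines through each vertex, we find
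\[
b_1(Y)=\sum_p\bigl(2^{m_p-2}\,m_p-2(2^{m_p-1}-1)\bigr).
\]
Dividing by $2$ gives the formula for $q(Y)$.
\qed

\section{Examples}\label{sec:examples}

We use the following standard fact.
If $f\colon U\to C$ is a morphism onto a smooth curve with connected general fiber,
then $\pi_1(U)\to\pi_1(C)$ is surjective.
Hence $H^1(C;\mathcal{M})$ injects into $H^1(U;f^*\mathcal{M})$ for every local system $\mathcal{M}$ on $C$.

\begin{example}
Let $\Arr$ be the real arrangement of six lines
\[
(x^2-y^2)(y^2-z^2)(z^2-x^2)=0.
\]
The three factors are members of a pencil of conics,
which maps $U$ onto $\PP^1$ minus three points.
Let $\mathcal{M}$ be any rank one local system on this curve with non-trivial monodromy at the three punctures.
Then $\dim H^1(C;\mathcal{M})=1$, and $f^*\mathcal{M}$ has non-trivial monodromy around all six lines.
Thus the bound of Theorem~\ref{thm:main} is attained on a two-dimensional family of local systems.
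\end{example}

\begin{example}
The Hesse pencil, spanned by $x^3+y^3+z^3$ and $xyz$, has four members that are triangles.
Their twelve sides form a non-concurrent arrangement.
Each of the nine base points lies on four of these lines and is resolved by one blowing-up.
The pencil is therefore adapted to the arrangement, and it has four special members.
Pulling back a local system with non-trivial monodromy at the four special values,
we obtain $\LL$ with all $t_i\ne1$ and $\dim H^1(U;\LL)\ge2$.
So Theorems~\ref{thm:main} and~\ref{thm:pencil} are both false for complex arrangements.
\end{example}

\begin{example}
If $\Arr$ consists of $n\ge 3$ real lines through one point,
then $\dim H^1(U;\LL)=n-2$ for every non-trivial $\LL$.
Add a real line that does not pass through this point, and give it the trivial monodromy.
The new arrangement is not concurrent, and the dimension is still at least $n-2$.
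Hence, in Theorem~\ref{thm:main}, neither the non-concurrency nor the condition $t_i\ne1$ can be omitted.
\end{example}

\begin{example}
Consider the coverings with Galois group $H_1(U;\ZZ/2\ZZ)$, which were introduced by Hirzebruch~\cite{Hirzebruch}.
In the formula of Corollary~\ref{cor:covers}, vertices with $m_p=2,3,4,5$ contribute $0,0,1,5$, respectively.
The reflection arrangement of type $B_3$ has three vertices with $m_p=4$ and none of higher multiplicity, so $q(Y)=3$.
The one of type $H_3$ has six vertices with $m_p=5$ and no other vertex with $m_p\ge4$, so $q(Y)=30$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Arapura}
D.~Arapura, \emph{Geometry of cohomology support loci for local systems. I},
J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem{AGL}
J.~C. Art\'es, B.~Gr\"unbaum, and J.~Llibre,
\emph{On the number of invariant straight lines for polynomial differential systems},
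Pacific J. Math. \textbf{184} (1998), 207--230.

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven,
\emph{Compact complex surfaces}, second edition, Springer, Berlin, 2004.

\bibitem{Beauville}
A.~Beauville, \emph{Annulation du $H^1$ pour les fibr\'es en droites plats},
Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 1--15.

\bibitem{BudurWang}
N.~Budur and B.~Wang, \emph{Cohomology jump loci of quasi-projective varieties},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 227--236.

\bibitem{CDO}
D.~C. Cohen, A.~Dimca, and P.~Orlik, \emph{Nonresonance conditions for arrangements},
Ann. Inst. Fourier \textbf{53} (2003), 1883--1896.

\bibitem{FalkYuzvinsky}
M.~Falk and S.~Yuzvinsky, \emph{Multinets, resonance varieties, and pencils of plane curves},
Compos. Math. \textbf{143} (2007), 1069--1088.

\bibitem{Hirzebruch}
F.~Hirzebruch, \emph{Arrangements of lines and algebraic surfaces},
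Arithmetic and geometry, Vol.~II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

\bibitem{Libgober}
A.~Libgober, \emph{Characteristic varieties of algebraic curves},
Applications of algebraic geometry to coding theory, physics and computation, Kluwer, 2001, 215--254.

\bibitem{LibgoberYuzvinsky}
A.~Libgober and S.~Yuzvinsky, \emph{Cohomology of the Orlik--Solomon algebras and local systems},
Compos. Math. \textbf{121} (2000), 337--361.

\bibitem{Melchior}
E.~Melchior, \emph{\"Uber Vielseite der projektiven Ebene},
Deutsche Math. \textbf{5} (1941), 461--475.

\bibitem{Pereira}
J.~V. Pereira, \emph{Vector fields, invariant varieties and linear systems},
Ann. Inst. Fourier \textbf{51} (2001), 1385--1405.

\bibitem{PereiraYuzvinsky}
J.~V. Pereira and S.~Yuzvinsky, \emph{Completely reducible hypersurfaces in a pencil},
Adv. Math. \textbf{219} (2008), 672--688.

\bibitem{Petrovsky}
I.~Petrowsky, \emph{On the topology of real plane algebraic curves},
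Ann. of Math. (2) \textbf{39} (1938), 189--209.

\bibitem{TorielliYoshinaga}
M.~Torielli and M.~Yoshinaga, \emph{Resonant bands, Aomoto complex, and real $4$-nets},
J. Singul. \textbf{11} (2015), 33--51.

\bibitem{XieYu}
B.~Xie and C.~Yu, \emph{Homology of local systems on real line arrangement complements}, preprint.

\bibitem{XieYuZheng}
B.~Xie, C.~Yu, and Z.~Zheng, \emph{Monodromy eigenvalues of Milnor fibers for line arrangements},
preprint, arXiv:2609.06416.

\bibitem{Yoshinaga}
M.~Yoshinaga, \emph{Resonant bands and local system cohomology groups for real line arrangements},
Vietnam J. Math. \textbf{42} (2014), 377--392.

\end{thebibliography}

\end{document}
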